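\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{BG}{Condition BG}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\To{\longrightarrow}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
\newcommand\ch{\operatorname{ch}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Ext{\operatorname{Ext}}
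\newcommand\rk{\operatorname{rank}}
\newcommand\cok{\operatorname{cok}}
\newcommand\tors{\mathrm{tors}}

\title{Curves and 2-dimensional sheaves without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feyzbakhsh and Thomas described certain moduli spaces of 2-dimensional sheaves on a threefold as projective bundles over moduli spaces of curves and line bundles, assuming the Bogomolov--Gieseker conjecture of Bayer--Macr\`i--Toda.

We give a short proof which crosses no walls. The conjecture supplies one map of sheaves, and the classical Bogomolov inequality and Serre duality identify it.
\end{abstract}

\maketitle

\section{Introduction}

A curve $C$ in a projective threefold lies on many surfaces $D$ of large degree. Each of them gives a 2-dimensional sheaf, the ideal of $C$ in $D$. Feyzbakhsh and Thomas \cite{FT} discovered that, up to twisting by line bundles, these account for \emph{all} semistable sheaves of their topological type. On a Calabi--Yau threefold this turns counts of curves into counts of D4-D2-D0 branes.

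Their proof follows a sheaf through the space of weak stability conditions until it meets a wall. It then moves the two destabilising factors to further stability conditions in order to bound their Chern characters. Here we show that none of this motion is needed. From the theory of weak stability we use only the definition, which is required to state the hypothesis. The rest of the proof is about coherent sheaves.

\subsection*{Statement of results}
Throughout, $X$ is a smooth complex projective threefold with an ample line bundle $\cO(1)$. We write $H:=c_1(\cO(1))$ and $d:=H^3$, and $\Pic_0(X)$ for the scheme of line bundles whose $c_1$ vanishes in $H^2(X,\Q)$. Given an integral class $\beta\in H^4(X,\Q)$ and $m\in\Z$, set
$$
v:=(1,0,-\beta,-m),\qquad v_n:=v-e^{-nH}=\left(0,\ nH,\ -\beta-\tfrac12n^2H^2,\ -m+\tfrac16n^3d\right).
$$
Let $I_m(X,\beta)$ be the Hilbert scheme of subschemes $C\subset X$ with $\ch(I_C)=v$. If $C\in I_m(X,\beta)$ and $T\in\Pic_0(X)$, any non-zero map
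$$
s\colon\cO(-n)\To I_C\otimes T
$$
has a cokernel of Chern character $v_n$. We write $M_{X,H}(v_n)$ for the Gieseker moduli space of this class.

\begin{Main}[{\cite[Theorem 1]{FT}}]\label{main}
Assume the Bogomolov--Gieseker conjecture of \cite{BMT} for $X$, or just the weaker Condition BG of Section~\ref{weak}. Then the following hold for $n\gg0$.
\begin{itemize}
\item For all $s\neq0$ and $L\in\Pic_0(X)$, the sheaf $\cok(s)\otimes L$ is both slope stable and Gieseker stable.
\item Every slope or Gieseker semistable sheaf of class $v_n$ is isomorphic to some $\cok(s)\otimes L$. It determines $C$, $T$, $L$ and, up to a scalar, $s$.
\item The assignment $\cok(s)\otimes L\mapsto(C,T,L)$ is a morphism of schemes
$$
M_{X,H}(v_n)\To I_m(X,\beta)\times\Pic_0(X)\times\Pic_0(X).
$$
It is the projectivisation of a vector bundle of rank $\chi(v(n))$.
\end{itemize}
\end{Main}

Let $F$ be slope semistable of class $v_n$. The hypothesis gives a map of sheaves $\phi\colon G\to F$ which destabilises $F$ in one weak stability condition. We may take \emph{any} such map, and we never ask that $G$ be semistable. The classical Bogomolov inequality gives a single estimate \eqref{key} which shows that $G$ is torsion-free of rank 1 and that $\phi$ is onto away from a curve. We then extend $\phi$ as far as possible inside $G^{**}$. By Serre duality and Riemann--Roch the extended map is onto, and it presents $F$ as $\cok(s)\otimes L$.

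Conversely, these cokernels are stable by the Hodge index theorem. Finally, $G$ can be rebuilt from the generators and relations of $F$ in low degree. This works in families, and so identifies the scheme structures.

When $K_X\cong\cO_X$ and $H^1(\cO_X)=0$, let $I_{m,\beta}(X)$ and $\Omega_{v_n}(X)$ be the Donaldson--Thomas invariants of $I_m(X,\beta)$ and $M_{X,H}(v_n)$. They are Euler characteristics weighted by Behrend's function, which pulls back under a smooth map up to the sign $(-1)^{\text{relative dimension}}$ \cite{Be}. Since $\Pic_0(X)=H^2(X,\Z)_{\tors}$, the enumerative formula follows just as in \cite{FT}.

\begin{Main}[{\cite[Theorem 2]{FT}}]\label{count}
On a Calabi--Yau threefold satisfying Condition BG, for $n\gg0$,
$$
\Omega_{v_n}(X)\ =\ (-1)^{\chi(v(n))-1}\,\chi(v(n))\,\big(\#H^2(X,\Z)_{\tors}\big)^2\,I_{m,\beta}(X).
$$
\end{Main}

Section~\ref{related} compares this proof with earlier ones and records the ideas it borrows. All implied constants below are independent of $n$ and of the sheaves under discussion.

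\section{Weak stability conditions}\label{weak}

The slopes of a non-zero torsion-free sheaf $E$ and of a 2-dimensional sheaf $F$ are
$$
\mu_H(E):=\frac{\ch_1(E)\cdot H^2}{d\,\rk E}\,,\qquad
\nu_H(F):=\frac{\ch_2(F)\cdot H}{\ch_1(F)\cdot H^2}\,.
$$
We call $F$ \emph{slope semistable} if it is pure and $\nu_H(F')\le\nu_H(F)$ for all $0\ne F'\subset F$. It is \emph{slope stable} if moreover the inequality is strict whenever $F/F'$ is 2-dimensional.

Fix $b\in\R$, put $\ch^b:=e^{-bH}\ch$, and define two additive functions
$$
x(E):=\frac{\ch_1^b(E)\cdot H^2}{d}\,,\qquad y(E):=\frac{2\ch_2^b(E)\cdot H}{d}\,.
$$
On torsion sheaves $x$ is independent of $b$ and takes values in $\frac1d\Z_{\ge0}$. It vanishes precisely on those of dimension $\le1$.

We will use two classical inequalities. The Hodge index theorem says that $\xi^2\cdot H$ is negative definite on real $(1,1)$ classes $\xi$ with $\xi\cdot H^2=0$. In particular $d\,(D^2\cdot H)\le(D\cdot H^2)^2$ for any divisor $D$. Bogomolov's inequality \cite[Theorem 7.3.1]{HL} says that $(\ch_1^2-2\ch_0\ch_2)\cdot H\ge0$ for a $\mu_H$-semistable torsion-free sheaf $E$. Together they give $\rk(E)\,y(E)\le x(E)^2$ for such $E$.

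\begin{Lem}\label{bog}
Let $E$ be a torsion-free sheaf whose Harder--Narasimhan slopes are all $\le b$, or are all $>b$. Then $y(E)\le x(E)^2$.
\end{Lem}

\begin{proof}
Let $E_i$ be the Harder--Narasimhan factors. The $x(E_i)$ are all $\le0$ or all $>0$, so $\sum y(E_i)\le\sum x(E_i)^2\le\big(\sum x(E_i)\big)^2$.
\end{proof}

Following \cite{BMT}, let $\cA(b)\subset D^b(X)$ be the tilt of $\operatorname{Coh}(X)$ at slope $b$. Its objects are the complexes $E$ with cohomology only in degrees $-1,0$ such that $\cH^{-1}(E)$ is torsion-free with Harder--Narasimhan slopes $\le b$, while $\cH^0(E)$ modulo torsion has Harder--Narasimhan slopes $>b$. Note that $x\ge0$ on $\cA(b)$. For $\alpha>0$ set
$$
\nu_{b,\alpha}(E)\ :=\ \frac{y(E)-\alpha^2\ch_0(E)}{2x(E)}\,,
$$
with value $+\infty$ if $x(E)=0$. An object $E\in\cA(b)$ is \emph{$\nu_{b,\alpha}$-semistable} if $\nu_{b,\alpha}(G)\le\nu_{b,\alpha}(E/G)$ for all non-zero proper subobjects $G$. (In \cite{FT} the parameter is $w=\frac12(\alpha^2+b^2)$, and $b$ is added to the slope.)

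The conjecture \cite[Conjecture 1.3.1]{BMT}, in the form used in \cite[Section 2]{FT}, asserts that
$$
\ch_3^b(E)\ \le\ \tfrac16\alpha^2\ch_1^b(E)\cdot H^2
$$
for every $\nu_{b,\alpha}$-semistable $E$ with $y(E)=\alpha^2\ch_0(E)$. We need it only for torsion sheaves, and can allow an error term.

\begin{BG}
There is a constant $\gamma\ge0$ with the following property. If a pure 2-dimensional sheaf $F$ is $\nu_{b,\alpha}$-semistable for $b=\nu_H(F)$, then
$$
\ch_3^b(F)\ \le\ \tfrac16(\alpha^2+\gamma)\ch_1(F)\cdot H^2.
$$
\end{BG}

The next lemma restates instability in terms of sheaves. After it we have no further use for the derived category.

\begin{Lem}\label{unwind}
Suppose that a pure 2-dimensional sheaf $F$ is not $\nu_{b,\alpha}$-semistable, where $b=\nu_H(F)$. Then there is an exact sequence of sheaves
\begin{equation}\label{seq}
0\To N\To G\xrightarrow{\ \phi\ }F\To Q\To0
\end{equation}
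with $y(G)>\alpha^2\rk G$, such that $N$ is torsion-free with Harder--Narasimhan slopes $\le b$, and $G/G_{\tors}$ has Harder--Narasimhan slopes $>b$.
\end{Lem}

\begin{proof}
Take $0\to G\to F\to B\to0$ in $\cA(b)$ with $G\ne0$ and $\nu_{b,\alpha}(G)>\nu_{b,\alpha}(B)$. Its cohomology sequence shows that $G$ is a sheaf, and gives \eqref{seq} with $N=\cH^{-1}(B)$ and $Q=\cH^0(B)$.

We have $x(B)>0$ because $\nu_{b,\alpha}(B)$ is finite. Also $x(G)>0$: this is clear if $\rk G>0$, and otherwise $N=0$ and $G$ is a subsheaf of the pure sheaf $F$. The numerators of $\nu_{b,\alpha}(G)$ and $\nu_{b,\alpha}(B)$ add up to $y(F)=0$, so the first is positive.
\end{proof}

\section{From sheaves to Joyce--Song pairs}\label{topairs}

By a \emph{pair} we mean a non-zero, hence injective, map $N\to G$, where $G=I_C\otimes M$ with $C\in I_m(X,\beta)$, and both $M$ and $N(n)$ lie in $\Pic_0(X)$. Writing $L=N(n)$ and $T=M\otimes L^*$, this is the Joyce--Song pair $s\colon\cO(-n)\to I_C\otimes T$ \cite{JS} tensored by $L$. We assume Condition BG from now on.

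\begin{Thm}\label{half}
For $n\gg0$, every slope semistable sheaf of class $v_n$ is the cokernel of a pair.
\end{Thm}

We begin with an estimate that holds in any class.

\begin{Prop}\label{estimate}
In Lemma~\ref{unwind}, suppose that $F$ is slope semistable, and let $r:=\rk G$. Then $r\ge1$, and both $x(G/G_{\tors})$ and $-x(N)$ exceed $\alpha\sqrt r$. Hence
\begin{equation}\label{key}
x(F)\ >\ 2\alpha\sqrt r+x(G_{\tors})+x(Q).
\end{equation}
\end{Prop}

\begin{proof}
Slope semistability says that $y\le0$ on subsheaves of $F$. This applies to $G/N$, and also to $G_{\tors}$, which meets $N$ trivially. So by Lemma~\ref{bog},
$$
r\alpha^2<y(G)\le y(N)\le x(N)^2,\qquad
r\alpha^2<y(G)\le y(G/G_{\tors})\le x(G/G_{\tors})^2.
$$
In particular $N\ne0$, so $r\geq1$. Now take square roots, using $x(N)\le0\le x(G/G_{\tors})$, and substitute into $x(F)=x(G/G_{\tors})-x(N)+x(G_{\tors})+x(Q)$.
\end{proof}

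Let $F$ be slope semistable of class $v_n$. Then $x(F)=n$, and direct calculation gives
\begin{equation}\label{numbers}
b=\nu_H(F)=-\frac n2-\frac{\beta\cdot H}{nd}\,,\qquad
\ch_3^b(F)=\frac{n^3d}{24}-\frac{n\,\beta\cdot H}2-m-\frac{(\beta\cdot H)^2}{2nd}\,.
\end{equation}

\begin{Lem}\label{rankone}
There is a constant $A$ such that, for $n\gg0$, the sheaf $F$ fits into an exact sequence \eqref{seq} with $G$ torsion-free of rank $1$ and
\begin{equation}\label{bounds}
\dim Q\le1,\qquad\ch_1(G)\cdot H^2=0,\qquad\ch_2(G)\cdot H\ge-A.
\end{equation}
\end{Lem}

\begin{proof}
Take $\alpha^2$ slightly smaller than $6\ch_3^b(F)/(nd)-\gamma$. By Condition BG, $F$ is not $\nu_{b,\alpha}$-semistable, so Proposition~\ref{estimate} applies. By \eqref{numbers}, both $\alpha$ and $-b$ are $\frac n2+O(\frac1n)$.

For $n\gg0$, then, \eqref{key} forces $r=1$ and $x(G_{\tors})=x(Q)=0$. Thus $\dim Q\le1$, and $G_{\tors}=0$ because it embeds in $F$. Next,
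$$
\alpha\ <\ x(G)\ =\ n+x(N)\ <\ n-\alpha.
$$
So the integer $\ch_1(G)\cdot H^2=d\,(x(G)+b)$ is $O(\frac1n)$, and therefore zero. The inequality $y(G)>\alpha^2$ now reads $\ch_2(G)\cdot H>\frac d2(\alpha^2-b^2)$, whose right-hand side is bounded.
\end{proof}

Let $M$ be the line bundle $G^{**}$. Among the sheaves between $G$ and $M$ to which $\phi$ extends, choose a maximal one. \emph{We replace $G$ by this sheaf}, and $N,Q$ by the kernel and cokernel of the extended map. This preserves \eqref{bounds}, since $\ch_1(G)$ is unchanged, $\ch_2(G)\cdot H$ can only increase, and $Q$ is replaced by a quotient.

\begin{Lem}\label{maximal}
The sheaf $N$ is a line bundle, and $\Ext^2(Q',N)\ne0$ for every non-zero $Q'\subset Q$.
\end{Lem}

\begin{proof}
Consider the line bundle $N^{**}\subset M$. The sheaf $\phi(G\cap N^{**})\cong(G\cap N^{**})/N$ has dimension $\le1$, so it vanishes by the purity of $F$. Thus $\phi$ extends to $G+N^{**}$, by zero on $N^{**}$. Maximality gives $N^{**}\subset G$, and so $N=N^{**}$.

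Let $F'\subset F$ be the preimage of $Q'$, so that $0\to G/N\to F'\to Q'\to0$ is exact. If $\Ext^2(Q',N)=0$, the class of $G$ in $\Ext^1(G/N,N)$ lifts to $\Ext^1(F',N)$. This gives a sheaf $G'\supset G$ with $G'/G=Q'$, and an extension $G'\to F'$ of $\phi$ with kernel $N$. The torsion subsheaf of $G'$ meets $G$ trivially, so it embeds in both $Q'$ and $F$, and hence is zero. Therefore $G\subsetneq G'\subset(G')^{**}=M$, contradicting maximality.
\end{proof}

To use this we need a crude form of Castelnuovo's bound.

\begin{Lem}\label{curves}
For each $e\in\mathbb N$ there is a $k$ such that $H^1(\cO_Z(k))=0$ for every subscheme $Z\subset X$ of dimension $\le1$ with $H\cdot[Z]\le e$.
\end{Lem}

\begin{proof}
After replacing $H$ and $e$ by multiples, we may assume that $\cO(1)$ embeds $X$ in projective space. Choose coordinates $z_i$ so that $Z$ misses $\{z_0=z_1=0\}$. Then $\pi=(z_0:z_1)\colon Z\to\PP^1$ is finite. The generic stalk of $\pi_*\cO_Z$ is an algebra of dimension $\le e$ over $\C(\PP^1)$, generated by the $z_i/z_0$. The span of the monomials of degree $\le j$ grows strictly with $j$ until it is the whole algebra, so $j=e$ suffices. Hence there is a map $\cO_{\PP^1}^{\oplus l}\to\pi_*\cO_Z(e)$ with finite cokernel, and $H^1(\cO_Z(e))=0$.
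\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
Write $G=I_C\otimes M$ with $\dim C\le1$, and put $\xi:=c_1(M)\in H^2(X,\Q)$. Then $\xi\cdot H^2=0$ and $c_1(N)=\xi-nH$. Taking Chern characters in \eqref{seq} gives
$$
\ch(M|_C)-\ch(Q)\ =\ (e^\xi-1)(1-e^{-nH})+(0,0,\beta,m),
$$
and therefore
\begin{equation}\label{chern}
H\cdot[C]-H\cdot[Q]=\beta\cdot H,\qquad
\ch_3(M|_C)-\ch_3(Q)=\tfrac n2\,\xi^2\cdot H+m.
\end{equation}
By \eqref{bounds} we have $H\cdot[C]-\frac12\xi^2\cdot H\le A$. So by the Hodge index theorem $H\cdot[C]$ is bounded, and $\xi$ lies in a finite set independent of $n$. By \eqref{chern}, $H\cdot[Q]$ is bounded too. As $[C]$ and $[Q]$ are effective, their intersections with $\xi$ and with $K_X$ are also bounded. Let $k$ be given by Lemma~\ref{curves} for a common bound on $H\cdot[C]$ and $H\cdot[Q]$.

We claim that
\begin{equation}\label{chis}
\chi(\cO_C(k))\ \ge\ 0\ \ge\ \chi\big(Q\otimes N^*\otimes K_X(-k)\big).
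\end{equation}
The first sheaf has no $H^1$, so it suffices to show that the second has no $H^0$. A non-zero section would have image $\cO_Z$ with $H\cdot[Z]\le H\cdot[Q]$. It would give a subsheaf $Q'=\cO_Z\otimes N\otimes K_X^*(k)$ of $Q$ with
$$
\Ext^2(Q',N)\ \cong\ H^1(\cO_Z(k))^*\ =\ 0
$$
by Serre duality. This is ruled out by Lemma~\ref{maximal}.

By Riemann--Roch, \eqref{chis} gives $\ch_3(M|_C)\ge-O(1)$ and $\ch_3(Q)\le-nH\cdot[Q]+O(1)$. Substituting into \eqref{chern},
$$
n\left(H\cdot[Q]-\tfrac12\,\xi^2\cdot H\right)\ \le\ O(1).
$$
Both $H\cdot[Q]$ and $-\xi^2\cdot H$ are non-negative integers, so for $n\gg0$ both vanish. Thus $\xi=0$ and $Q$ has finite support. Then $\Ext^2(Q,N)=0$ by Serre duality, so $Q=0$ by Lemma~\ref{maximal}. Finally $\ch(G)=v_n+e^{-nH}=v$, so $N\to G$ is a pair with cokernel $F$.
\end{proof}

\subsection{Gieseker stability}\label{gies}
Put $K':=K_X-\frac1d(K_X\cdot H^2)H$. By Riemann--Roch, the reduced Hilbert polynomials of 2-dimensional sheaves are ordered first by
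$$
\widehat\nu(F)\ :=\ \nu_H(F)-\frac{K'\cdot\ch_1(F)\cdot H}{2\ch_1(F)\cdot H^2}\,.
$$
Choose $\lambda\ge0$ so that $2\lambda H\pm K'$ are nef. Then
\begin{equation}\label{lambda}
|K'\cdot D\cdot H|\ \le\ 2\lambda\,D\cdot H^2\quad\text{for all effective divisors }D.
\end{equation}
Thus $|\widehat\nu-\nu_H|\le\lambda$, while $\widehat\nu=\nu_H$ on the class $v_n$. If $K_X$ is numerically proportional to $H$, the two slopes always coincide and the next lemma needs no proof.

\begin{Lem}\label{compare}
For $n\gg0$, every Gieseker semistable sheaf $F$ of class $v_n$ is slope semistable.
\end{Lem}

\begin{proof}
Let $F_i$ be the $\nu_H$-Harder--Narasimhan factors of $F$, and put $b_i:=\nu_H(F_i)$, $x_i:=x(F_i)$ and $b:=\nu_H(F)$. Gieseker semistability, applied to the first and last factors, gives $|b_i-b|\le\lambda$ for all $i$. By \eqref{key}, $F_i$ is $\nu_{b_i,\alpha}$-semistable for $\alpha=x_i/2$. So Condition BG gives
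$$
\ch_3^b(F_i)\ =\ \ch_3^{b_i}(F_i)+\tfrac12(b_i-b)^2dx_i\ \le\ \tfrac1{24}dx_i^3+\left(\tfrac16\gamma+\tfrac12\lambda^2\right)dx_i.
$$
If there is more than one factor, then each $x_i\le n-\frac1d$. Summing, we get $\ch_3^b(F)\le\frac1{24}dn(n-\frac1d)^2+O(n)$, which contradicts \eqref{numbers} for $n\gg0$.
\end{proof}

\begin{Rem}
Outside Lemma~\ref{compare} we use Condition BG just once, for the class $v_n$ and one value of $\alpha$. For $\gamma=0$ that instance is contained in part (i) of the weakened conjecture of \cite[Section 2]{FT}. So part (i) alone gives Theorems~\ref{count} and~\ref{half}, and gives Theorem~\ref{main} whenever Gieseker semistability implies slope semistability. That implication is used tacitly in \cite{FT}; Lemma~\ref{compare} supplies it for arbitrary $K_X$.
\end{Rem}

\section{Proof of the main theorem}

It remains to show that cokernels of pairs are stable, and that a pair can be recovered from its cokernel, also in families.

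\begin{Prop}\label{stable}
If $n>2\beta\cdot H+4\lambda$, the cokernel $F$ of any pair $N\to I_C\otimes M$ is slope stable and Gieseker stable.
\end{Prop}

\begin{proof}
The sheaf $F$ is pure, since it is contained in $M/N$, a line bundle on a divisor. Take $0\ne F'\subset F$ with $F/F'$ 2-dimensional. It is enough to show that $\nu_H(F')$ and $\widehat\nu(F')$ are both less than $b=\nu_H(F)=\widehat\nu(F)$.

Write $F'=G'/N$ with $G'\subset M$. Then $(G')^{**}=M(-D)$ for an effective divisor $D$, and $a:=D\cdot H^2/d$ satisfies $\frac1d\le a<n$. The Hodge index theorem gives $\ch_2(G')\cdot H\le\frac12D^2\cdot H\le\frac12a^2d$, so
$$
\nu_H(F')\ \le\ \frac{a^2-n^2}{2(n-a)}\ =\ -\frac n2-\frac a2\,.
$$
Both $D$ and $\ch_1(F')=nH-D$ are effective, and $K'\cdot H^2=0$. So \eqref{lambda} gives
$$
|\widehat\nu(F')-\nu_H(F')|\ \le\ \lambda\,\frac{\min(a,n-a)}{n-a}\ \le\ \frac{2\lambda a}n\,.
$$
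Since $\beta\cdot H=H\cdot[C]\ge0$, both $\nu_H(F')-b$ and $\widehat\nu(F')-b$ are at most
\[
-\frac a2+\frac{\beta\cdot H}{nd}+\frac{2\lambda a}n\ \le\ a\left(-\frac12+\frac{\beta\cdot H+2\lambda}n\right)\ <\ 0.\qedhere
\]
\end{proof}

Let $S$ be a scheme of finite type over $\C$, and $p\colon X\times S\to S$ the projection. A \emph{family of pairs} is a map $\cN\to\cG$ of $S$-flat coherent sheaves on $X\times S$ which restricts to a pair over each closed point. Being injective on fibres, it is injective with flat cokernel.

We use cohomology and base change \cite[Theorem III.12.11]{Ha} in the following form. If $\cE$ is $S$-flat and $H^1$ vanishes on all of its fibres, then $R^1p_*\cE=0$, and $p_*\cE$ is locally free and commutes with base change.

\begin{Prop}\label{families}
For $n\gg0$, every flat family $\cF$ of Gieseker semistable sheaves of class $v_n$ is the cokernel of a family of pairs, which is unique up to isomorphism.
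\end{Prop}

\begin{proof}
The sheaves $G=I_C\otimes M$ of class $v$ form a bounded family independent of $n$. Starting from $R_0:=G$, we can therefore choose $k_0\le k_1\le k_2$ successively so that $R_i$ is $k_i$-regular for all $G$ \cite[Section 1.7]{HL}, where
$$
P_i:=H^0(R_i(k_i))\otimes\cO(-k_i),\qquad R_{i+1}:=\ker(P_i\twoheadrightarrow R_i).
$$
Then $P_2\to P_1\to P_0\to G\to0$ is exact. Take $n>k_2$. For any pair $N\to G$, Kodaira vanishing gives
\begin{equation}\label{kodaira}
H^j(N(k_i))=0\quad\text{for }0\le i,j\le2.
\end{equation}

\emph{Construction.} By Theorem~\ref{half} and Lemma~\ref{compare}, each closed fibre $F$ of $\cF$ is the cokernel of a pair. Let $N\to G$ be any such pair. By \eqref{kodaira}, $F(k_0)$ has the same $H^0$ as $G(k_0)$, and no $H^1$. So the evaluation map
$$
\cP_0:=\cO(-k_0)\boxtimes p_*\cF(k_0)\To\cF
$$
restricts on this fibre to the surjection $P_0\to G\to F$. Its kernel $\cE$ is flat, and the fibre $E$ of $\cE$ lies in an exact sequence $0\to R_1\to E\to N\to0$. By \eqref{kodaira} again, for $i=1,2$ the sheaf $E(k_i)$ has the same $H^0$ as $R_1(k_i)$, and no $H^1$. Thus
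$$
\cP_1:=\cO(-k_1)\boxtimes p_*\cE(k_1)\To\cE\ \subset\ \cP_0
$$
restricts to $P_1\to P_0$. The sheaf $\cG:=\cok(\cP_1\to\cP_0)$ has a surjection to $\cF$ which restricts to $G\to F$.

\emph{Flatness.} The map $p_*\cP_1(k_2)\to p_*\cE(k_2)$ is a map of vector bundles. On fibres it is the surjection $H^0(P_1(k_2))\to H^0(R_1(k_2))$, so its kernel $\mathcal V$ is a vector bundle with fibres $H^0(R_2(k_2))$. We obtain a complex
$$
\cO(-k_2)\boxtimes\mathcal V\To\cP_1\To\cP_0
$$
which restricts to the exact sequence $P_2\to P_1\to P_0$. Hence $\ker(\cP_1\to\cP_0)$ surjects onto $\ker(P_1\to P_0)$. This says that $\operatorname{Tor}_1^{\cO_S}(\cG,\C(t))=0$ at each closed point $t\in S$, so $\cG$ is flat by the local criterion. Then $\cN:=\ker(\cG\to\cF)$ is flat with fibres $N$, and $\cN\to\cG$ is a family of pairs.

\emph{Uniqueness.} Let $\cN'\to\cG'$ be any family of pairs with cokernel $\cF$. By \eqref{kodaira} we have $p_*\cG'(k_0)=p_*\cF(k_0)$, so $\cP_0\to\cF$ lifts to $\cG'$. The composition $\cP_1\to\cG'$ lands in $\cN'$, so it vanishes because $p_*\cN'(k_1)=0$. We get a map $\cG\to\cG'$ over $\cF$. Applying the description of fibres above to the pairs in $\cN'\to\cG'$ shows that this map is an isomorphism on each fibre. Since $\cG'$ is flat, it is an isomorphism.
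\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first claim is Proposition~\ref{stable}. The second follows from Theorem~\ref{half}, Lemma~\ref{compare} and Proposition~\ref{families} with $S$ a point.

For the third, put $Y:=I_m(X,\beta)\times\Pic_0(X)\times\Pic_0(X)$. On $X\times Y$ we have the universal subscheme $\cC$ and two Poincar\'e bundles $\cT,\cL$. For $n\gg0$, Serre vanishing makes $p_*(I_\cC\otimes\cT(n))$ a vector bundle of rank $\chi(v(n))$ which commutes with base change. Let $J\to Y$ be its bundle of lines.

Recall that a flat family of rank 1 torsion-free sheaves on $X$ has the form $I_{\mathcal Z}\otimes\cM$, where its double dual $\cM$ is a line bundle and $\mathcal Z$ is flat over the base; see \cite[Lemma 6.13]{Ko} and the proof of \cite[Theorem 2.7]{PT}. So a family of pairs over $S$ is a map $\cN\to I_{\mathcal Z}\otimes\cM$. The triple $(\mathcal Z,\ \cM\otimes\cN^*(-n),\ \cN(n))$ defines a morphism $S\to Y$. Suppressing pullbacks by this morphism,
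$$
\cN\cong\cL(-n)\otimes p^*B_1,\qquad\cM\cong\cT\otimes\cL\otimes p^*B_2
$$
for some $B_1,B_2\in\Pic(S)$. The fibrewise non-zero map $\cN\to I_{\mathcal Z}\otimes\cM$ is then the same as a line subbundle $B_1\otimes B_2^*\subset p_*(I_{\mathcal Z}\otimes\cT(n))$. Hence $J$ represents the functor of families of pairs modulo $\Pic(S)$.

By Propositions~\ref{stable} and~\ref{families}, taking cokernels identifies this with the functor of flat families of Gieseker semistable sheaves of class $v_n$ modulo $\Pic(S)$. The latter is corepresented by $M_{X,H}(v_n)$ \cite[Theorem 4.3.4]{HL}. Therefore $M_{X,H}(v_n)\cong J$.
\end{proof}

\section{Relationship to earlier work}\label{related}

The idea of applying the Bogomolov--Gieseker conjecture at $b=\nu_H(F)$, so as to destabilise $F$ by a rank 1 sheaf, is due to Toda \cite{To}. It is the starting point of \cite{FT} and of this paper. The generalisations \cite{FT3} to higher rank and \cite{Fe} to other rank 0 classes both proceed by wall-crossing. Our proof departs from \cite{FT} in three places.
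\begin{itemize}
\item In \cite{FT, Fe} the rank of the destabilising sheaf is bounded using the length of a wall. This rests on the wall and chamber structure and on a description of the large volume limit. Proposition~\ref{estimate} needs neither. Applying Bogomolov's inequality to the Harder--Narasimhan factors of a destabilising object is a familiar technique, see \cite{AB, Su}, and related bounds on the ranks occurring along walls appear in \cite{CH, MS}.

\item To identify the factors, \cite{FT} transports each of them to a new stability condition using \cite[Section 8]{FT2}, applies the conjecture twice more, and studies a derived dual. We use the maximality of $G$ and Lemma~\ref{curves} instead. Playing a multiple of $n$ against bounded terms in $\ch_3$ is taken from \cite{FT}. That Castelnuovo-type bounds can serve this purpose was observed by Toda for Calabi--Yau threefolds with $\Pic X=\Z$; see \cite[Section 5]{FT}. There the bounds come from the conjecture and are inserted into his wall-crossing formula.

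\item In \cite{FT}, stability of the cokernels and uniqueness of the pair are deduced from weak stability on the wall. The inverse morphism is built from a twisted universal sheaf, relative duality and an induction over fat points. Propositions~\ref{stable} and~\ref{families} replace these arguments; the second uses regularity as in the construction of the Quot scheme. For Calabi--Yau threefolds, the projective bundle of cokernels and its local completeness go back to \cite{GST}.
\end{itemize}

Finally, Li, Liu, Perry and Zhao have recently proved a corrected form of the Bogomolov--Gieseker conjecture on every smooth projective threefold \cite[Theorem 1.1]{LLPZ}; see also \cite{Re}. For a sheaf $F$ as in Condition BG, their inequality reads
$$
\ch_3^b(F)\ \le\ \left(\tfrac16\alpha^2+\mathsf C\right)\ch_1(F)\cdot H^2,
$$
with $\mathsf C$ depending only on $(X,H)$. This is Condition BG with $\gamma=6\mathsf C$. Nothing above depends on their result, but with it our proof applies unchanged to all $X$.

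\end{document}
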